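# Line solitons are ground states exactly up to their transverse instability

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the focusing NLS on a Neumann strip $\mathbb R\times(0,L)$, with an attractive $\delta$ fracture and an arbitrary even single-well potential. For every power $p>1$, we prove that the line soliton is the action ground state if and only if $L\le L_*$, where $L_*$ is the threshold of linear transverse instability. For $1<p\le2$ we prove the same for energy ground states of prescribed mass, and we show that this fails near $p=3$. For $p\le 2$, this identifies the dimensional-reduction threshold of Le Coz and Shakarov, and the critical mass of Terracini, Tzvetkov and Visciglia on $\mathbb R\times\mathbb T$. The proof combines mass transport, a mode-by-mode Riccati estimate and sharp inequalities on the circle.

## 1. Introduction

### 1.1 Setting

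Let $p>1$ and $\gamma\le0$. On $\mathbb S_L=\mathbb R\times(0,L)$, with Neumann conditions, consider

$$-\Delta u+G(x)u+\gamma\,\delta_0(x)u=|u|^{p-1}u .$$

Throughout we assume:

**(H)** $G:\mathbb R\to\mathbb R$ is continuous, even and nondecreasing on $[0,\infty)$, and the form
$$\mathfrak h[f]=\int_{\mathbb R}\big(|f'|^2+G|f|^2\big)\,dx+\gamma|f(0)|^2$$
is bounded below by a positive multiple of $\|f\|_2^2$.

The frequency $\omega$ is included in $G$. The *fractured strip* is the case $G\equiv\omega>\gamma^2/4$ with $\gamma<0$. The harmonic trap $G=\omega+x^2$ is also covered. We write

$$\beta=\tfrac{p-1}{2},\qquad q=p+1=2+2\beta,\qquad \tau=-\tfrac\gamma2 .$$

The *line soliton* $Q=Q(x)$ is a positive, even, finite-energy solution that is nonincreasing on $[0,\infty)$. One is obtained by minimizing $\mathfrak h[f]/\|f\|_q^2$ over symmetric decreasing functions. On the fractured strip it is the explicit profile usually denoted $\phi_{\omega,\gamma}$.

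The operator $-\partial_x^2+G+\gamma\delta_0-pQ^{p-1}$ has no essential spectrum in $(-\infty,0]$, and its form is negative at $Q$. So it has a lowest eigenvalue $-\lambda<0$, with a positive even eigenfunction $\chi$. Set

$$L_*=\pi/\sqrt\lambda .$$

Define

$$\mathfrak q_L[u]=\int_0^L\mathfrak h[u(\cdot,y)]\,dy+\int_{\mathbb S_L}|u_y|^2,\qquad E_L(u)=\frac12\mathfrak q_L[u]-\frac1q\|u\|_q^q .$$

*Action ground states* are, up to a constant factor, the minimizers of $\mathfrak q_L[u]/\|u\|_q^2$. *Energy ground states* are the minimizers of $E_L$ at fixed mass $\|u\|_2^2$. The latter do not change when a constant is added to $G$.

The question of dimensional reduction is: **for which $L$ are the ground states one-dimensional?** The second variation shows that $L\le L_*$ is necessary. It gives no information about competitors far from $Q$.

### 1.2 Previous results

* **Non-explicit thresholds.** Without a potential, a threshold was shown to exist by Berestycki and Wei [BW] at fixed frequency, and by Terracini, Tzvetkov and Visciglia [TTV] at fixed mass. See [LS2] for open books. For products of $\mathbb R^N$ with a compact graph, including a segment, Soave, Verzini and Villata [SVV] characterize the mass at which *local* minimality is lost. They prove that a threshold for *global* minimality exists, but do not compute it.
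* **The fractured strip.** Le Coz and Shakarov [LS1] proved that energy ground states of mass $\tilde mL$ are one-dimensional for $L<L^*$ and two-dimensional for $L>L^{**}$. These two thresholds are not explicit and are not shown to coincide. Kikuchi, Shakarov and Tomioka [KST] proved that, for $p<5$, the line soliton is orbitally stable for $L<L_*$ and unstable for $L>L_*$. For $p\ge2$ they constructed a local branch bifurcating at $L_*$. They evaluated its direction for small $|\gamma|$ and $p<5$. The local theory for $\gamma=0$ is due to Yamazaki [Y].
* **A sharp global result.** For constant $G$ and $\gamma=0$, at fixed frequency, the threshold is $L_*$. This is the planar case of the theorem of Dolbeault, Esteban and Loss [DEL2] on the Caffarelli–Kohn–Nirenberg inequalities, which also classifies all positive solutions below the threshold. See [FLZ] and its references for an isoperimetric approach. These arguments use the exact cone geometry of the constant-coefficient problem.

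### 1.3 New results

**Theorem 1 (fixed frequency).** *Assume (H) and let $p>1$.*

1. *If $L\le L_*$, then $Q$ minimizes $\mathfrak q_L[u]/\|u\|_q^2$, and every minimizer is independent of $y$.*
2. *If $L>L_*$, the infimum is strictly smaller than the infimum over functions independent of $y$.*

**Theorem 2 (fixed mass).** *Assume (H) and let $1<p\le2$. Then both statements of Theorem 1 hold for the minimization of $E_L$ at mass $L\|Q\|_{L^2(\mathbb R)}^2$.*

Both theorems also hold on the cylinder $\mathbb R\times(\mathbb R/2L\mathbb Z)$, where the proofs are carried out. To our knowledge, Theorem 1 is new except when $G$ is constant and $\gamma=0$. Theorem 2 is new even in that case.

**Corollary 3.** *Let $1<p\le2$.*

1. *On the fractured strip, fix $\tilde m>0$ and choose $\omega$ with $\|\phi_{\omega,\gamma}\|_{L^2(\mathbb R)}^2=\tilde m$. The energy ground states of mass $\tilde mL$ are exactly the functions $e^{i\theta}\phi_{\omega,\gamma}$ if $L\le L_*$. They all depend on $y$ if $L>L_*$. Thus the optimal thresholds in [LS1] are $L^*=L^{**}=L_*$.*
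2. *On $\mathbb R\times(\mathbb R/2\pi\mathbb Z)$ without a potential, energy ground states are one-dimensional if and only if their mass is at most*
$$2\pi\|\phi_{\omega_*,0}\|^2_{L^2(\mathbb R)},\qquad \omega_*=\frac4{(p-1)(p+3)} .$$
*For $p=2$ this critical mass is $12\pi(4/5)^{3/2}$.*

The corollary follows from Theorem 2 and two known one-dimensional facts. First, the minimizers of each mass on the line are the solitons $\phi_{\omega,\gamma}$, up to symmetries (see [ANV], [LS1, §2]). Second, $\lambda=\omega(p-1)(p+3)/4$ when $\gamma=0$.

We also settle two points left open in [KST].

**Theorem 4.** *Consider the fractured strip, with any $\gamma<0$ and $\omega>\gamma^2/4$.*

1. *For every $p\ge2$, the branch $a\mapsto(L(a),u_a)$ of [KST, Theorem 1.2] satisfies $L''(0)>0$. That is, the pitchfork is supercritical.*
2. *For $1<p\le2$, the line soliton is orbitally stable at the critical width $L=L_*$.*

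Some restriction on $p$ is necessary in Theorem 2.

**Proposition 5.** *Let $G\equiv1$. If $p<3$ is close to $3$ and $\gamma\le0$ is close to $0$, there is $L<L_*$ for which $Q$ is not an energy ground state.*

We do not determine the largest exponent for which Theorem 2 holds. Also, Theorems 1 and 2 concern minimizers, not arbitrary positive solutions.

### 1.4 Method

We transport the $x$-marginal of a competitor onto that of $Q$. We then bound each transverse Fourier mode by completing a square. The bound is exact for both $Q$ (mode $0$) and $\chi$ (mode $1$), so nothing is lost at $L_*$. What remains is a sharp inequality on each cross-section. Neither $Q$ nor $\lambda$ needs to be explicit.

The use of transport for sharp inequalities is in the spirit of [CNV]. A different reduction to the cross-section, which does not reach the threshold, appears in [DEL1]. The pressure variable in Lemma 6 is the one used in [DEL2]. The function $\Pi_0$ in Section 3 is a Pohozaev function of the kind used in ODE uniqueness proofs such as [SW].

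## 2. Inequalities on the circle

Let $\mathbb T=\mathbb R/2\pi\mathbb Z$, and let $\langle\cdot\rangle$ denote the mean over $\mathbb T$. For $f=\sum_jf_je^{ijy}\in H^1(\mathbb T)$ with $f\ge0$ and $f\not\equiv0$, put

$$I_s=\langle f^s\rangle,\qquad \sigma=\sum_{j\ne0}|f_j|^2,\qquad h=\sum_j|j||f_j|^2,\qquad D=\langle f'^2\rangle .$$

Then $\sigma\le h\le D$. We use Beckner's inequality [B]:

$$I_s^{2/s}\le I_2+(s-2)h\qquad(2<s<\infty).\tag{1}$$

It follows from the dual form of Lieb's sharp Hardy–Littlewood–Sobolev inequality [L, B], which reads $I_s^{2/s}\le\sum_j g_{|j|}|f_j|^2$ with $g_j=\prod_{i=0}^{j-1}\big(1+\frac{s-2}{si+1}\big)$. Indeed, $g_j\le1+(s-2)j$ by induction.

We also need a bound on the third moment of $w=f-\langle f\rangle$. We have $\langle w^3\rangle=6\operatorname{Re}\sum_{j,l\ge1}f_jf_l\overline{f_{j+l}}$. Cauchy–Schwarz in $(j,l)$, and then $n-1\le(n^2-1)/3$ for $n\ge2$, give

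$$|\langle w^3\rangle|\le\tfrac3{\sqrt2}\,\sigma\sqrt{h-\sigma}\le\sigma\sqrt{\tfrac32(D-\sigma)} .\tag{2}$$

**Lemma 6.** *Let $\beta>0$, $r=2+\beta$ and $q=2+2\beta$. Then*
$$I_q\le I_r^{2\beta/r}\,(I_2+\beta rD),$$
*with equality only for constants.*

*Proof.* We minimize $(I_2+\beta rD)/I_q$ subject to $I_r=1$. Integrating $(f^{1+r/2})'$ gives $\|f\|_\infty^{1+r/2}\le1+C\sqrt D$. Hence
$$I_q\le\|f\|_\infty^\beta\le(1+C\sqrt D)^{2\beta/(4+\beta)}=o(D)\quad\text{as }D\to\infty .$$
Minimizing sequences are therefore bounded in $H^1$, and a minimizer $f\ge0$ exists. It suffices to show that every minimizer is constant. Suppose that $f$ is not.

*Step 1: reduction to an oscillator.* Put $e=I_2+\beta rD$ and $\mu=e/I_q$. The Euler–Lagrange equation is
$$\beta rf''=f+\beta ef^{r-1}-(1+\beta)\mu f^{q-1}.$$
By ODE uniqueness, $f>0$ and the zeros of $f'$ are isolated. Let $\nu=r/\beta>1$. For some constant $\kappa$,
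$$\beta rf'^2=f^2+\frac{2e}\nu f^r-\mu f^q-\frac{2\kappa}\nu .\tag{3}$$
Averaging (3) gives
$$\kappa+(\nu-1)e=\nu I_2<\nu,\tag{4}$$
where $I_2<I_r^{2/r}=1$ because $f$ is not constant.

In terms of $P=f^{-\beta}$, equation (3) reads $\nu P'^2=P^2+\frac{2e}\nu P-\mu-\frac{2\kappa}\nu P^{\nu+1}$. Differentiating,
$$\nu P''=P+\frac e\nu-\frac{\nu+1}\nu\kappa P^\nu .$$
Evaluating at a maximum of $P$ shows that $\kappa>0$. By (4) and the weighted AM–GM inequality, $\eta:=\kappa^{1/(\nu-1)}e<1$. After multiplying $P$ by $\kappa^{1/(\nu-1)}$, we obtain
$$P''+F(P)=0,\qquad F(t)=\frac{(\nu+1)t^\nu-\nu t-\eta}{\nu^2}.$$
Note that $F(1)>0$ and $F'(1)=1$.

*Step 2: the period cannot be $2\pi$.* Let $k=(\nu^2-1)/\nu$ and $\Psi=F'-kF$. Then
$$\Psi'(t)=\frac k\nu\Big[\nu t^{\nu-2}(1-t)+1-t^{\nu-1}\Big],$$
which has the sign of $1-t$. So $\Psi\le\Psi(1)<1$ on $(0,\infty)$. Since $\langle F(P)P'^2\rangle=-\langle P''P'^2\rangle=0$, we get
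$$\langle P''^2\rangle=\langle F'(P)P'^2\rangle=\langle\Psi(P)P'^2\rangle<\langle P'^2\rangle .$$
This contradicts Wirtinger's inequality. ∎

Call a pair $(A,B)$ *admissible* if

$$\beta\le A\le2\beta,\qquad \beta A+B=2\beta(1+\beta).\tag{5}$$

**Proposition 7.** *For $\beta>0$ and admissible $(A,B)$,*
$$\Gamma_A:=(I_2+Ah)^\beta(I_2+BD)\ge I_q,$$
*with equality only for constants.*

*Proof.* The function $\log\Gamma_A$ is concave along the segment (5), so $\Gamma_A\ge\min(\Gamma_\beta,\Gamma_{2\beta})$. The endpoints of the segment are $(\beta,\beta r)$ and $(2\beta,2\beta)$.

Let $\delta_s=(I_2+(s-2)h)/I_s^{2/s}$, which is at least $1$ by (1). Lemma 6 gives $\Gamma_\beta\ge\delta_r^\beta I_q$, strictly unless $f$ is constant. Since $D\ge h$, we also have $\Gamma_{2\beta}\ge\delta_q^{1+\beta}I_q$. Thus

$$\Gamma_A/I_q\ge\min\big(\delta_r^\beta,\ \delta_q^{1+\beta}\big)\ge1.\tag{6}$$

It remains to examine the case $\Gamma_{2\beta}=I_q$. Then $D=h$, so $f''=\langle f\rangle-f$. Moreover $f$ minimizes $(I_2+2\beta D)/I_q^{2/q}$, so $f-2\beta f''=Cf^p$ with $C>0$. Hence $t^p$ agrees with an affine function on the range of $f$, and $f$ is constant. ∎

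The next inequality is the counterpart for prescribed mass.

**Proposition 8.** *Let $0<\beta\le\frac12$, let $(A,B)$ be admissible, and suppose $I_2=1$. For every $J>0$,*
$$\beta J(1+A\sigma)+1-\beta+BD\ge J^\beta I_q ,$$
*with equality only if $f\equiv1$ and $J=1$.*

*Proof.* Let $a=1-\langle f\rangle\in[0,1)$, so that $\sigma=a(2-a)$. The first three moments of $f-1$ are $-a$, $2a$ and $\langle w^3\rangle-3a\sigma-a^3$.

Since $2<q\le3$, the function $t^q$ lies below its cubic Taylor polynomial at $1$ for all $t\ge0$. Using $a=(\sigma+a^2)/2$, this gives
$$\frac{I_q-1}\beta\le2(1+\beta)\sigma+\frac23(1+\beta)p\langle w^3\rangle-2(1+\beta)a^2\Big(2p-1-\frac{2pa}3\Big).$$
The last bracket is at least $(2p-1)(1-a/2)^2$. So the last term is at most $-c_1\sigma^2$, where we set
$$c_1=\frac{(1+\beta)(1+4\beta)}2,\qquad c_2=\frac{(1+\beta)^2p^2}{12}.$$
For $0<\beta\le\frac12$ and $p=1+2\beta$, these constants satisfy
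$$c_2\le c_1/3,\qquad c_2\le3/4,\qquad p^2<2c_1 .$$

Put $t=J^\beta$, $s=t-1$ and $\varphi=J-1-s/\beta$. By convexity, $\varphi\ge0$, with equality only at $J=1$. By (2) and Young's inequality,
$$\tfrac23t(1+\beta)p\langle w^3\rangle\le2(D-\sigma)+c_2t^2\sigma^2 .$$
Let $\mathcal D$ be the difference of the two sides in the statement, divided by $\beta$. Since $B/\beta=2+2\beta-A\ge2$, we obtain
$$\mathcal D\ge(1+A\sigma)\varphi-bs\sigma+(c_1t-c_2t^2)\sigma^2,\qquad b=2+2\beta-\frac A\beta\in(0,p].$$

*Case $s\le0$.* All three terms are nonnegative. They vanish together only if $J=1$ and $\sigma=0$.

*Case $s>0$.* Since $J=(1+s)^{1/\beta}$ and $1/\beta\ge2$, we have $\varphi\ge\alpha s^2$ with $\alpha=\frac{1-\beta}{2\beta^2}$. Here $\alpha\ge1$ and $\alpha A\ge\frac12$. Also $c_1t-c_2t^2\ge\frac23c_1-\frac34s^2$. As $0\le\sigma\le1$,
$$\mathcal D\ge\Big(1+\frac\sigma2-\frac{3\sigma^2}4\Big)s^2-ps\sigma+\frac23c_1\sigma^2\ge\frac34s^2-ps\sigma+\frac23c_1\sigma^2 .$$
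The last form is positive definite because $p^2<2c_1$. ∎

## 3. The one-dimensional estimate

In this section all functions are defined on $[0,\infty)$, where $Q$ and $\chi$ are positive and $C^2$. Set

$$V=Q^{2\beta},\qquad v=\frac V{1+\beta},\qquad Z=-\frac{Q'}Q\ge0,\qquad R=-\frac{\chi'}\chi,\qquad \rho=R-Z .$$

Then $Z(0)=R(0)=\tau$, and
$$Z'=Z^2-G+V,\qquad R'=R^2-G-\lambda+pV .$$

We split the potentials as $V=m_0+n_0$ and $pV=m_1+n_1$, where
$$m_0=\beta v,\quad n_0=v,\qquad m_1(x)=\frac p{\chi(x)^2}\int_x^\infty|V'|\chi^2,\quad n_1=pV-m_1 .$$
The splitting is chosen so that

$$n_0'=-2Zm_0,\qquad n_1'=-2Rm_1 .\tag{7}$$

Define functions $A$ and $B$ by $m_1=\beta v(1+A)$ and $n_1=v(1+B)$. Finally, put

$$\Pi_0=Z'-m_0=Z^2-G+n_0,\qquad \Pi_1=R'-m_1=R^2-G-\lambda+n_1 .\tag{8}$$

**Lemma 9.** *On $[0,\infty)$ we have $0\le\rho\le\beta Z$ and $0\le\Pi_1\le\Pi_0$, and the pair $(A,B)$ is admissible.*

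*Proof.* We use the following observation twice.

$(*)$ Suppose $F\in C^1\cap L^1$, $F(0)\ge0$, and $F'$ is a positive function times a nonincreasing one. Then $F\ge0$.

Indeed, if $F(x_0)<0$, then $F'<0$ at some point before $x_0$, and hence at all later points. This contradicts $F\in L^1$.

*Step 1: $\rho\ge0$ and $A\le 2\beta$.* The function $Q\chi\rho=\chi Q'-Q\chi'$ vanishes at $0$ and has derivative $Q\chi(2\beta V-\lambda)$. By $(*)$, $\rho\ge0$. So $\chi/Q$ is nonincreasing, which means
$$\frac{\chi(s)^2}{\chi(x)^2}\le\frac{Q(s)^2}{Q(x)^2}=\Big(\frac{V(s)}{V(x)}\Big)^{1/\beta}\qquad(s\ge x).\tag{9}$$
Inserting this in the definition of $m_1$ gives $m_1\le p\beta v$, that is, $A\le2\beta$.

*Step 2: $0\le\Pi_1\le\Pi_0$.* By (7) and (8), as Stieltjes measures,
$$d\Pi_0=2Z\Pi_0\,dx-dG,\qquad d\Pi_1=2R\Pi_1\,dx-dG .$$
Thus $d(Q^2\Pi_0)=-Q^2dG$ and $d(\chi^2\Pi_1)=-\chi^2dG$. The functions $Q^2\Pi_0$ and $\chi^2\Pi_1$ are therefore monotone. They are integrable by (8) and finiteness of the energy, so they tend to $0$ at infinity. Hence
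$$\Pi_0(x)=\int_x^\infty\frac{Q(s)^2}{Q(x)^2}\,dG(s),\qquad \Pi_1(x)=\int_x^\infty\frac{\chi(s)^2}{\chi(x)^2}\,dG(s).$$
The claim follows from (9).

*Step 3: $\rho\le\beta Z$ and $A\ge\beta$.* Let $\psi=Q^{1+\beta}$ and $F=\psi\chi'-\chi\psi'=\psi\chi(\beta Z-\rho)$. Then $F(0)\ge0$. By (8),
$$\frac{F'}{\psi\chi}=\lambda+G-pV+(1+\beta)Z'-(1+\beta)^2Z^2=\lambda-\beta(1+\beta)(\Pi_0+G)-\beta G .$$
This is nonincreasing, since $d(\Pi_0+G)=2Z\Pi_0\,dx\ge0$. By $(*)$, $\rho\le\beta Z$.

Consequently $\chi(s)^2/\chi(x)^2\ge(V(s)/V(x))^{(1+\beta)/\beta}$ for $s\ge x$. This gives $m_1\ge\beta V$, that is, $A\ge\beta$. The linear relation in (5) is the identity $m_1+n_1=pV$. ∎

For all integers $j\ge0$, extend the definitions above by

$$m_j=\beta v(1+jA),\qquad n_j=v(1+j^2B).$$

**Proposition 10.** *Let $0<X\le\infty$. Let $\xi:[0,X)\to[0,\infty)$ be nondecreasing and locally absolutely continuous, with $\xi(0)=0$. Let $w\in H^1(0,\infty)$ satisfy $\int|G||w|^2<\infty$ and vanish on $[X,\infty)$. Then, for every integer $j\ge0$,*
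$$\int_0^\infty\big(|w'|^2+(G+j^2\lambda)|w|^2\big)dx-\tau|w(0)|^2\ \ge\ \int_0^X\big(\xi'\,m_j(\xi)+n_j(\xi)\big)|w|^2dx .$$

*Proof.* Let $M_j(s)=\int_0^sm_j$ and $S_j=Z+j\rho-M_j$. Then $S_j(0)=\tau$ and $S_j'=\Pi_0-j(\Pi_0-\Pi_1)$. For $x,s\ge0$ define
$$e_j(x,s)=S_j'(x)+G(x)+j^2\lambda-\big(S_j(x)+M_j(s)\big)^2-n_j(s).$$

*Step 1: two identities.* The quantity $e_j(x,x)$ is a quadratic polynomial in $j$. It vanishes at $j=0$ and $j=1$ by (8). Reading off its quadratic and linear coefficients gives
$$e_j(x,x)=j(j-1)c(x),\qquad c=\lambda-\rho^2-vB=\Pi_0-\Pi_1+2Z\rho\ge0 .\tag{10}$$

Likewise, $-2(Z+j\rho)m_j-n_j'$ is quadratic in $j$ and vanishes at $j=0,1$ by (7). So it equals $j(j-1)d$, where
$$d=-2\beta vA\rho-(vB)'=2\beta v(\rho+AZ)\ge0 .$$
It follows that
$$\partial_se_j(x,s)=2m_j(s)\big(S_j(s)-S_j(x)\big)+j(j-1)d(s).\tag{11}$$
Since $\rho'=\beta vA-(\Pi_0-\Pi_1)$, we also have
$$c'=d+2\rho(\Pi_0-\Pi_1)\ge d.\tag{12}$$

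*Step 2: $e_j(x,s)\ge0$ for $s\ge x$.* By (10), it suffices to show that (11) is nonnegative. For $j=0,1$ this holds because $S_j'=\Pi_j\ge0$.

Let $j\ge2$, and put
$$N=\int_x^s(\Pi_0-\Pi_1),\qquad T=Z(x)+\int_x^s\beta v\ge0 .$$
Since $\Pi_1\ge0$,
$$S_j(s)-S_j(x)\ge-(j-1)N\qquad\text{and}\qquad N\le\int_x^s\Pi_0=Z(s)-T .$$
Lemma 9 gives a second bound on $N$:
$$N=\rho(x)-\rho(s)+\int_x^s\beta vA\le2\beta T\le jA(s)T .$$
Combining the two bounds yields $(1+jA(s))N\le jA(s)Z(s)$. Therefore
$$\partial_se_j(x,s)\ge2\beta v(s)(j-1)\big[jA(s)Z(s)-(1+jA(s))N\big]\ge0 .$$

*Step 3: record points.* Call $x$ a *record point* if $S_j(x)=\max_{[0,x]}S_j$. For such $x$ and for $s\le x$, (10)–(12) give
$$e_j(x,s)\ge j(j-1)\Big(c(x)-\int_s^xd\Big)\ge j(j-1)c(s)\ge0 .$$
With Step 2, this shows that $e_j(x,s)\ge0$ for all $s\ge0$ whenever $x$ is a record point.

*Step 4: the running maximum.* Let $\hat S(x)=\max_{[0,x]}S_j$, which is locally Lipschitz. We claim that, for almost every $x$ and all $s\ge0$,
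$$\hat S'(x)+G(x)+j^2\lambda-\big(\hat S(x)+M_j(s)\big)^2\ge n_j(s).\tag{13}$$

Suppose $x>0$ is a record point at which $\hat S$ is differentiable. Then $\hat S-S_j\ge0$ vanishes at $x$, so $\hat S'(x)=S_j'(x)$. Thus (13) is Step 3.

Suppose instead that $x$ is not a record point, and let $x_0<x$ be the last record point before it. Then
$$\hat S(x)=S_j(x_0),\qquad \hat S'(x)=0\ge S_j'(x_0),\qquad G(x)\ge G(x_0).$$
So (13) follows from $e_j(x_0,s)\ge0$.

*Step 5: completing the square.* Put $\mathcal R=\hat S+M_j\circ\xi$. Then $\mathcal R(0)=\tau$, and (13) gives
$$\mathcal R'-\mathcal R^2+G+j^2\lambda\ge\xi'm_j(\xi)+n_j(\xi)\quad\text{a.e.}$$
If $w$ has compact support in $[0,X)$, the result follows from
$$0\le\int|w'+\mathcal Rw|^2=\int\big(|w'|^2+(\mathcal R^2-\mathcal R')|w|^2\big)-\tau|w(0)|^2 .$$
In general, apply this to $(|w|-\varepsilon)_+$ and let $\varepsilon\downarrow0$. ∎

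## 4. Proofs of Theorems 1 and 2

### 4.1 Reduction to a half-cylinder

Let $L\le L_*$. Extend a competitor evenly to a $2L$-periodic function of $y$, and rescale the period to $2\pi$. The coefficient of $|u_y|^2$ becomes $\pi^2/L^2\ge\lambda$.

Next replace $u$ by $u^*$, the symmetric decreasing rearrangement of $|u|$ in $x$ (Steiner symmetrization). This preserves the $L^2$ and $L^q$ norms and does not increase $\int|u_y|^2$. It does not increase $\mathfrak h[u(\cdot,y)]$ either, by the Pólya–Szegő inequality, the monotonicity of $G$, and $\gamma\le0$.

It therefore suffices to consider $u\ge0$ on $[0,\infty)\times\mathbb T$, nonincreasing in $x$, with the form
$$\mathcal Q[u]=\int_0^\infty\langle u_x^2+\lambda u_y^2+Gu^2\rangle\,dx-\tau\langle u(0,\cdot)^2\rangle .$$
The equation for $Q$ gives $\mathcal Q[Q]=\int_0^\infty Q^q$.

We will show that $Q$ is the unique normalized minimizer in this class. This also settles the equality case in the original problems. Indeed, any normalized minimizer $u$ then has $u^*=Q$. So $\mathfrak h[u(\cdot,y)]\ge\mathfrak h[Q]$ for a.e. $y$, and minimality forces $u_y=0$.

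From now on $I_s,h,D$ denote the quantities of Section 2 for $u(x,\cdot)$. Let $X\in(0,\infty]$ be such that $u(x,\cdot)\not\equiv0$ for $x<X$ and $u(x,\cdot)\equiv0$ for $x>X$. Apply Proposition 10 to each Fourier coefficient of $u$ and sum. With $J=\xi'$, this gives

$$\mathcal Q[u]\ge\int_0^Xv(\xi)\Big[\beta J\big(I_2+A(\xi)h\big)+I_2+B(\xi)D\Big]dx .\tag{14}$$

We are still free to choose $\xi$.

### 4.2 Fixed frequency

Normalize $u$ by $\int_0^\infty I_q=\int_0^\infty Q^q$, and define $\xi$ by
$$\int_0^{\xi(x)}Q^q=\int_0^xI_q .$$
Then $Q(\xi)^qJ=I_q$, and hence $V(\xi)J^{\beta/(1+\beta)}=I_q^{\beta/(1+\beta)}$. We apply the weighted AM–GM inequality in (14), and then Lemma 9 and Proposition 7:

$$\mathcal Q[u]\ge\int_0^XI_q\Big(\frac{\Gamma_{A(\xi)}}{I_q}\Big)^{\frac1{1+\beta}}dx\ge\int_0^XI_q\,dx=\mathcal Q[Q].\tag{15}$$

If equality holds, then $u(x,\cdot)$ is constant for a.e. $x<X$. Equality in AM–GM then gives $J=1$. Thus $\xi(x)=x$ and $u=Q$. This proves Theorem 1(1).

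### 4.3 Fixed mass

Let $p\le2$ and $\int_0^\infty I_2=\int_0^\infty Q^2$. Now define $\xi$ by
$$\int_0^{\xi(x)}Q^2=\int_0^xI_2 ,$$
so that $Q(\xi)^2J=I_2$. For $f=u(x,\cdot)/\sqrt{I_2}$ we have
$$\frac2qI_q=v(\xi)\,I_2\,J^\beta\langle f^q\rangle .$$
Use (14), the bound $h\ge\sigma$, and Proposition 8 for $f$. The result is
$$\mathcal Q[u]-\frac2q\int_0^\infty I_q\ \ge\ \beta\int_0^Xv(\xi)I_2\,dx=\beta\int_0^\infty vQ^2=\mathcal Q[Q]-\frac2q\int_0^\infty Q^q .$$
Equality forces $f\equiv1$ and $J=1$ almost everywhere, so $u=Q$. This proves the first statement of Theorem 2.

### 4.4 Wide strips

Let $L>L_*$ and $\psi=\chi(x)\cos(\pi y/L)$. Then $\psi$ is orthogonal to both $Q$ and $Q^p$ in $L^2(\mathbb S_L)$. So it is tangent at $Q$ to both the $L^2$ constraint and the $L^q$ constraint. Moreover,
$$\mathfrak q_L[\psi]-p\int_{\mathbb S_L}Q^{p-1}\psi^2=\Big(\frac{\pi^2}{L^2}-\lambda\Big)\|\psi\|_2^2<0 .$$
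Hence $Q$ is not a local minimizer of either problem.

On the other hand, $Q$ is optimal among functions independent of $y$. That restricted problem does not depend on $L$, so this follows from the case $L\le L_*$. Theorems 1 and 2 are proved. ∎

## 5. Consequences for the fractured strip

### Proof of Theorem 4(1)

We use the following facts from [KST, Theorem 1.2]. After rescaling $y$ as in §4.1, the map $a\mapsto(L(a),u_a)$ is a $C^2$ curve of positive solutions, with $L(0)=L_*$ and $L'(0)=0$. With $\chi$ suitably normalized,
$$u_a=Q+a\chi(x)\cos y+O(a^2)$$
in the operator domain, and hence in $H^1\cap L^\infty$. Each $u_a$ is even in $x$, because the Lyapunov–Schmidt reduction defining it commutes with $x\mapsto-x$.

Let $\hat u_a$ be the multiple of $u_a$ normalized as in §4.2. Put
$$\epsilon(a)=\frac{\pi^2}{L(a)^2}-\lambda=\epsilon_2a^2+o(a^2),\qquad K(a)=\int_0^\infty\langle(\partial_y\hat u_a)^2\rangle\,dx=K_2a^2+o(a^2).$$
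Here $\epsilon_2=-\pi^2L''(0)/L_*^3$ and $K_2>0$.

Since $\hat u_a$ is a constrained critical point at width $L(a)$, we have $\frac d{da}\big(\mathcal Q[\hat u_a]+\epsilon K\big)=\epsilon'K$. Integrating gives
$$\mathcal Q[\hat u_a]-\mathcal Q[Q]=-\tfrac12\epsilon_2K_2a^4+o(a^4).\tag{16}$$
It remains to bound the left side below by a positive multiple of $a^4$.

For $x\in[0,1]$, write $u_a(x,\cdot)=\langle u_a(x,\cdot)\rangle(1+w)$. Then $w=a(\chi/Q)\cos y+O(a^2)$ uniformly. So $\sigma=\langle w^2\rangle$ is comparable to $a^2$, and $\langle w^4\rangle=\frac32\sigma^2+O(|a|^5)$. For $f=1+w$ and fixed $s>2$, Taylor expansion and (2) give
$$\begin{aligned}
\frac{I_2+(s-2)h-I_s^{2/s}}{s-2}&=(h-\sigma)-\frac{s-1}3\langle w^3\rangle+\frac{s^2-1}8\sigma^2+O(|a|^5)\\
&\ge\frac{s-1}4\sigma^2+O(|a|^5).
\end{aligned}$$
Thus $\delta_r,\delta_q\ge1+c_0a^4$ on $[0,1]$, for some $c_0>0$ and all small $a$.

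The estimate (15) holds for any positive function, with $X=\infty$. Together with (6), it gives $\mathcal Q[\hat u_a]-\mathcal Q[Q]\ge c_0'a^4$ with $c_0'>0$. By (16), $\epsilon_2<0$, that is, $L''(0)>0$. ∎

### Proof of Theorem 4(2)

The flow is global and conserves mass and energy [KST, Theorem 1.1]. By Corollary 3, the minimizers at mass $m=L_*\|Q\|^2_{L^2(\mathbb R)}$ form the single orbit $\{e^{i\theta}Q\}$. By the argument of Cazenave and Lions [CL], it suffices to show that minimizing sequences are precompact in $H^1$.

Let $E^\gamma$ be the energy with $G=0$, and let $\mathcal I_\gamma$ be its infimum at mass $m$. The infimum $\mathcal I_0$ is attained [SVV, Theorem 1.1]. Translating a minimizer so that its trace on $\{x=0\}$ is nonzero shows that $\mathcal I_\gamma<\mathcal I_0$.

Let $(u_n)$ be a minimizing sequence for $\mathcal I_\gamma$. It is bounded in $H^1$ because $p<3$. Along a subsequence, $u_n\rightharpoonup u$ with $\|u\|_2^2=tm$ for some $t\in[0,1]$. Compactness of the trace and the Brezis–Lieb lemma give
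$$E^\gamma(u_n)=E^\gamma(u)+E^0(u_n-u)+o(1).$$
Both energies satisfy $E(\sqrt s\,f)\ge sE(f)$ for $0\le s\le1$. Hence $\mathcal I_\gamma\ge t\,\mathcal I_\gamma+(1-t)\mathcal I_0$, which forces $t=1$.

So $u_n\to u$ in $L^2$ and $L^q$, and $u$ is a minimizer. Convergence of the energies then gives convergence in $H^1$. ∎

### Proof of Proposition 5

First take $(p,\gamma)=(3,0)$. Then $Q=\sqrt2\operatorname{sech}x$ and $\lambda=3$, so the mass of $Q$ on $\mathbb S_{L_*}$ is $m=4\pi/\sqrt3>2\pi$.

On the half-plane $\{y>0\}$, the multiple of $e^{-k^2(x^2+y^2)/2}$ with mass $m$ satisfies
$$\frac12\int|\nabla u|^2-\frac14\int u^4=k^2\Big(\frac m2-\frac{m^2}{4\pi}\Big)\longrightarrow-\infty\qquad(k\to\infty).$$
Restricting this function to the strip and renormalizing its mass causes exponentially small errors. So a fixed test function has strictly lower energy than $Q$ at the same mass.

The profile $Q$ and the eigenvalue $\lambda$ depend continuously on $(p,\gamma)$. The strict inequality therefore persists, after renormalizing the mass, for all $(p,\gamma,L)$ near $(3,0,\pi/\sqrt3)$. For $(p,\gamma)$ close enough to $(3,0)$, this includes widths $L<L_*(p,\gamma)$. ∎

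## References

[ANV] R. Adami, D. Noja, N. Visciglia, *Constrained energy minimization and ground states for NLS with point defects*, arXiv:1204.6344.

[B] W. Beckner, *Sharp Sobolev inequalities on the sphere and the Moser–Trudinger inequality*, Ann. of Math. 138 (1993), 213–242.

[BW] H. Berestycki, J. Wei, *On least energy solutions to a semilinear elliptic equation in a strip*, arXiv:1010.2289.

[CL] T. Cazenave, P.-L. Lions, *Orbital stability of standing waves for some nonlinear Schrödinger equations*, Comm. Math. Phys. 85 (1982), 549–561.

[CNV] D. Cordero-Erausquin, B. Nazaret, C. Villani, *A mass-transportation approach to sharp Sobolev and Gagliardo–Nirenberg inequalities*, Adv. Math. 182 (2004), 307–332.

[DEL1] J. Dolbeault, M. J. Esteban, M. Loss, *Symmetry of extremals of functional inequalities via spectral estimates for linear operators*, arXiv:1109.6212.

[DEL2] J. Dolbeault, M. J. Esteban, M. Loss, *Rigidity versus symmetry breaking via nonlinear flows on cylinders and Euclidean spaces*, Invent. Math. 206 (2016), 397–440.

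[FLZ] S. Fan, G.-D. Li, J. Zhang, *Symmetry and symmetry breaking for the general-$p$ Caffarelli–Kohn–Nirenberg inequality*, arXiv:2611.38792.

[KST] H. Kikuchi, B. Shakarov, K. Tomioka, *Transverse instability and bifurcation analysis of the line soliton for the NLS equation on a fractured strip*, arXiv:2608.09553.

[L] E. H. Lieb, *Sharp constants in the Hardy–Littlewood–Sobolev and related inequalities*, Ann. of Math. 118 (1983), 349–374.

[LS1] S. Le Coz, B. Shakarov, *Ground states on a fractured strip and one dimensional reduction*, arXiv:2411.18187.

[LS2] S. Le Coz, B. Shakarov, *Ground states for the nonlinear Schrödinger equation on open books and dimensional reduction to metric graphs*, arXiv:2512.23286.

[SVV] N. Soave, G. Verzini, L. Villata, *The nonlinear Schrödinger equation on products of $\mathbb R^N$ and compact metric graphs*, arXiv:2609.18698.

[SW] N. Shioji, K. Watanabe, *A generalized Pohožaev identity and uniqueness of positive radial solutions of $\Delta u+g(r)u+h(r)u^p=0$*, J. Differential Equations 255 (2013), 4448–4475.

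[TTV] S. Terracini, N. Tzvetkov, N. Visciglia, *The nonlinear Schrödinger equation ground states on product spaces*, Anal. PDE 7 (2014), 73–96.

[Y] Y. Yamazaki, *Stability of line standing waves near the bifurcation point for nonlinear Schrödinger equations*, Kodai Math. J. 38 (2015), 65–96.
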